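\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,a4wide}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Sharp regularity for nonlinear thin obstacle problems]{Sharp regularity for nonlinear thin and boundary obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 35J87, 49Q05}
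\keywords{Thin obstacles, Signorini problem, quasi-linear variational inequalities, optimal regularity, free boundary}

\begin{document}

\begin{abstract}
Lipschitz solutions of general quasi-linear variational inequalities are known to be $C^1$ on each side of an interior thin obstacle, and $C^{1,\alpha}$, for an unspecified $\alpha$, when the obstacle lies on the boundary.

We find the sharp exponent for both problems. It is $1/2$ for interior obstacles and for minimization problems. For boundary obstacles it is in general an explicit function of the linearized operator, and it can be any number in $(0,1/2]$. The exponent is attained when the derivative of the field in the gradient variable is Dini continuous, and no weaker concave modulus suffices in general. Under the Dini condition the regular part of the free boundary is a $C^1$ manifold.
\end{abstract}

\maketitle

\section{Introduction}

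This paper determines the optimal H\"older exponent for the gradient of the solutions $u\in\mathcal K$ of
\begin{equation}\label{e.vi}
\int_\Omega\langle F(x,u,\nabla u),\nabla v-\nabla u\rangle+F_0(x,u,\nabla u)(v-u)\ge0\qquad\forall\,v\in\mathcal K,
\end{equation}
where $\Omega\subset\R^{n+1}$ is open and bounded and $n\geq1$. We consider two constraints.
\begin{itemize}
\item {\bf Interior thin obstacles.} A hypersurface $\Sigma\subset\Omega$ separates $\Omega$ into $\Omega^+$ and $\Omega^-$, and $\mathcal K$ consists of the Lipschitz functions with given boundary values such that $v\ge\psi$ on $\Sigma$.
\item {\bf Boundary obstacles.} Here $\Sigma=\de\Omega$, and $\mathcal K$ consists of all Lipschitz functions such that $v\ge\psi$ on $\Sigma$.
\end{itemize}
The free boundary $\Gamma(u)$ is the boundary of $\{u=\psi\}$ relative to $\Sigma$.

\medskip

The linear theory is well developed. After the $C^{1,\alpha}$ estimates of Caffarelli \cite{Ca} and Ural'tseva \cite{Ur}, Athanasopoulos and Caffarelli \cite{AC} proved the optimal $C^{1,1/2}$ regularity for the Laplacian. Koch, R\"uland and Shi \cite{KRS} treated Sobolev coefficients. R\"uland and Shi \cite{RS} obtained $C^{1,\min\{\sigma,1/2\}}$ regularity for $C^{0,\sigma}$ coefficients, with a logarithmic loss at $\sigma=1/2$. An oblique boundary condition changes the exponent. This was found by Fern\'andez-Real and Ros-Oton \cite{FR} for the half-Laplacian with constant drift, and the endpoint estimate for that problem is due to Figalli, Ros-Oton and Serra \cite{FRS}. A local $C^{1,\alpha}$ estimate for the oblique problem is in \cite{BC}.

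For the general inequality \eqref{e.vi}, Frehse \cite{Fr} showed that the tangential derivatives are continuous. The best general result is that of Di Fazio and Spadaro \cite{DS}: if $F,F_0\in C^1$ and $\psi\in C^2$, solutions are one-sidedly $C^1$ in the interior problem, and $C^{1,\alpha}$ for some $\alpha>0$ in the boundary problem. The exponent $1/2$ has been reached for special operators. Focardi and Spadaro \cite{FoS} did so for minimal graphs over flat obstacles, and Fern\'andez-Real and Serra \cite{FeS} obtained all exponents below $1/2$ for parametric minimal surfaces; see also \cite{DSV} in the plane. Abbatiello, Andreucci and Spadaro \cite{AAS} proved $C^{1,1/2}$ regularity for the zero obstacle on a flat boundary and for energies $\int h(|\nabla u|)$ with $h''(t)=1+O(t)$. They list the general problem as open, beginning with Nitsche's question \cite{Ni} on minimal surfaces over non-constant thin obstacles.

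\medskip

We fix $\sigma\in(0,1]$ and work under the following hypotheses, which are weaker than those of \cite{DS} even for $\sigma=1$.
\begin{itemize}
\item[(H0)] $\Sigma$ and $\psi$ are of class $C^{1,\sigma}$. The maps $F(x,z,p)$ and $D_pF(x,z,p)$ are continuous on $\overline\Omega\times\R\times\R^{n+1}$. On bounded sets, $F$ is uniformly $\sigma$-H\"older in $(x,z)$, and the Borel function $F_0$ is bounded.
\item[(H1)] $\langle D_pF(x,z,p)\xi,\xi\rangle>0$ for all $(x,z,p)$ and $\xi\ne0$.
\end{itemize}
For the endpoint we also need a Dini condition.
\begin{itemize}
\item[(D)] On each bounded set, $|D_pF(x,z,p)-D_pF(x,z,q)|\le\omega(|p-q|)$ for a nondecreasing $\omega$ with $\int_0^1\omega(t)\,\frac{dt}t<\infty$.
\end{itemize}
If $A$ is a positive definite matrix with symmetric part $A_s$ and skew part $A_a$, and $\nu\neq0$, we set
\begin{equation}\label{e.gamma}
\gamma(A,\nu)=\frac12-\frac1\pi\arctan\sqrt{\frac{\langle A_s^{-1}A_a\nu,A_a\nu\rangle}{\langle A_s\nu,\nu\rangle}}\ \in\Big(0,\frac12\Big].
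\end{equation}
We say that $u$ is $C^{1,\alpha}$ \emph{up to $\Sigma$} if $u\in C^{1,\alpha}_\loc(\Omega^\pm\cup\Sigma)$ in the interior problem, and if $u\in C^{1,\alpha}(\overline\Omega)$ in the boundary problem.

\begin{theorem}\label{t.main}
Assume {\rm(H0)} and {\rm(H1)}, and let $u$ be a Lipschitz solution of \eqref{e.vi}. Then $\nabla u$ is continuous up to $\Sigma$ from each side. Set
\[
\gamma_u=\begin{cases}
1/2&\text{for interior thin obstacles},\\
\min\limits_{x\in\Gamma(u)}\gamma\big(D_pF(x,u(x),\nabla u(x)),\nu(x)\big)&\text{for boundary obstacles},
\end{cases}
\]
where $\nu$ is the normal to $\Sigma$, and $\gamma_u=1/2$ if $\Gamma(u)=\emptyset$.
\begin{itemize}
\item[(i)] $u$ is $C^{1,\alpha}$ up to $\Sigma$ for every $\alpha<\gamma_u$ with $\alpha\le\sigma$.
\item[(ii)] If {\rm(D)} holds and $\sigma>\gamma_u$, then $u$ is $C^{1,\gamma_u}$ up to $\Sigma$.
\item[(iii)] Call $x_0\in\Gamma(u)$ \emph{regular} if, for some $\mu<\sigma$,
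\begin{equation}\label{e.regular}
\limsup_{x\to x_0}\frac{|\nabla u(x)-\nabla u(x_0)|}{|x-x_0|^\mu}=\infty .
\end{equation}
If {\rm(D)} holds, the regular points form a relatively open subset of $\Gamma(u)$, which is a $C^1$ manifold of dimension $n-1$.
\end{itemize}
\end{theorem}

If \eqref{e.vi} comes from a minimization problem, then $D_pF$ is symmetric and $\gamma_u=1/2$. Hence Lipschitz minimizers of $\int h(x,u,\nabla u)$, with $h\in C^{2,\eps}$ and $D^2_ph>0$, are $C^{1,1/2}$ for both constraints, as soon as $\Sigma$ and $\psi$ are $C^{1,\sigma}$ with $\sigma>1/2$. This includes the area functional with curved obstacles, and answers the question on the regularity of solutions raised in \cite{AAS}.

Neither the exponent nor the condition (D) can be improved.

\begin{proposition}\label{p.sharp}
Consider the zero obstacle on $B_1\cap\{x_{n+1}=0\}$, with $F_0=0$ and Dirichlet data on the spherical part of the boundary.
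\begin{itemize}
\item[(a)] For every positive definite $A$, the boundary problem in the upper half ball with $F(p)=Ap$ has a Lipschitz solution which is not $C^{1,\alpha}$ near $0$ for any $\alpha>\gamma(A,e_{n+1})$. The same holds for the interior problem in $B_1$ and $\alpha>1/2$.
\item[(b)] Let $\omega$ be a concave modulus of continuity with $\int_0^1\omega(t)\frac{dt}{t}=\infty$. There is a uniformly elliptic $C^1$ field $F=F(p)$, with $DF(0)=I$ and $|DF(p)-DF(q)|\le\omega(|p-q|)$, such that both problems have a Lipschitz solution with $\gamma_u=1/2$ which is not $C^{1,1/2}$ near $0$.
\end{itemize}
\end{proposition}

In particular, under the hypotheses of \cite{DS} the range $\alpha<\gamma_u$ is the best possible one.

\medskip

The endpoint does not follow by viewing \eqref{e.vi} as a linear problem. Even for smooth data the resulting coefficients are in general only $C^{0,1/2}$, which is the borderline case of \cite{RS}. Moreover, the frequency function of \cite{AAS} and the epiperimetric inequality used in \cite{RS} rely on the symmetry of the model problem. Our proof uses no monotonicity formula, and it does not depend on \cite{Fr} or \cite{DS}.

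For (i) we measure the distance of $u$ from functions that are affine on each side of $\Sigma$. We blow up at a scale where this excess is extremal, in the manner of Simon \cite{Si}, and we allow both the obstacle and the conormal flux to diverge. The limits are classified by a Liouville theorem, whose convex case is due to \cite{FR}. For (ii) and (iii) we linearize around the two-dimensional solutions, an idea of Andersson \cite{An} which is also used in \cite{RS}. Here the compactness comes from a Caccioppoli inequality for the difference of two solutions, and the homogeneity of the profile is allowed to change from one scale to the next.

The constants are obtained by compactness and may depend on the solution. We do not study the non-regular part of the free boundary.

\section{Preliminaries}

\subsection{Notation}
We write $x=(x',y)\in\R^n\times\R$ and $\nn=e_{n+1}$, and we identify $\R^n$ with $\{y=0\}$. We set $B_r^\pm=B_r\cap\{\pm y>0\}$ and $B_r'=B_r\cap\R^n$. To treat the two problems together, let $U=\R^{n+1}$ in the interior problem and $U=\{y>0\}$ in the boundary problem. In the second case, everything that refers to $\{y<0\}$ is to be omitted. We put $U_r(x_0)=U\cap B_r(x_0)$, $U_r=U_r(0)$, and
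\[
\|w\|_r=\Big(\fint_{U_r}|w|^2\Big)^{1/2},\qquad [w]_r=r^{-1}\|w\|_r+\|\nabla w\|_r .
\]
For functions on $U$, $H^1_\loc$ means $H^1(U_R)$ for all $R$. The $\alpha$-H\"older seminorm on a set $O$ is $|\cdot|_{\alpha;O}$. We denote by $\cL$ the space of continuous functions on $U$ which are affine on each side of $\R^n$.

A \emph{test function} in $U_R$ is a function $\zeta\in H^1(U_R)$ that vanishes near $\de B_R$; it need not vanish on $B_R'$. Let $X\in L^2(U_R;\R^{n+1})$ and $\tau\in\R$, and let $\phi$ be either an affine function of $x'$ or the constant $-\infty$. We say that $w\in H^1(U_R)$ \emph{solves $\PP(X,\phi,\tau)$} if $w\ge\phi$ on $B_R'$ and
\[
\int_{U_R}\langle X,\nabla\zeta\rangle+\tau\int_{B_R'}\zeta\ge0\qquad\text{for all test functions with }w+\zeta\ge\phi\text{ on }B_R'.
\]
We abbreviate $\PP(X)=\PP(X,0,0)$.

\subsection{The local problem}\label{s.local}
Near a point of $\Sigma$, write $\Sigma$ as a graph. This gives a $C^{1,\sigma}$ diffeomorphism $\Phi$ with constant Jacobian that maps $U_1$ into $\Omega$ and $B_1'$ into $\Sigma$. Let $\tilde\psi(x)=\psi(\Phi(x',0))$. We replace $u$ by $u\circ\Phi-\tilde\psi$, and $F$ by
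\[
(x,p)\mapsto D\Phi^{-1}F\big(\Phi,\,u\circ\Phi,\,D\Phi^{-T}(p+\nabla\tilde\psi)\big).
\]
Keeping the same letters, we obtain $u\in\Lip(U_1)$ with $u\ge0$ on $B_1'$, and a bounded function $f$, such that
\begin{equation}\label{e.local}
\int_{U_1}\langle F(x,\nabla u),\nabla\zeta\rangle+f\zeta\ge0\qquad\text{whenever }u+\zeta\ge0\text{ on }B_1'.
\end{equation}
This holds for Lipschitz test functions, and for all test functions by density. Let $L=\Lip(u)$. For $|p|\le2L$, the new field is $\sigma$-H\"older in $x$, and $D_pF$ is uniformly continuous and uniformly positive definite. Conditions (D) and \eqref{e.regular} are preserved. So is the exponent, because \eqref{e.gamma} gives
\begin{equation}\label{e.invariance}
\gamma(TAT^T,T^{-T}\nu)=\gamma(A,\nu)\qquad\text{for every invertible }T.
\end{equation}
From now on $\Gamma\subset B_1'$ is the free boundary of the local problem. We write $\gamma(A)=1/2$ in the interior problem and $\gamma(A)=\gamma(A,\nn)$ in the boundary problem.

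For $x_0\in B_1'$ let $g_{x_0}=F(x,\nabla u)-F(x_0,\nabla u)-\nn\int_0^yf(x',t)\,dt$. An integration by parts shows that
\begin{equation}\label{e.frozen}
u\text{ solves }\PP\big(F(x_0,\nabla u)+g_{x_0}\big),\qquad |g_{x_0}(x)|\le C|x-x_0|^\sigma .
\end{equation}

\subsection{Linear equations}\label{s.linear}
Let $A(x)$ be bounded, measurable and uniformly positive definite, not necessarily symmetric. We call $w$ a \emph{subsolution} if $\int_U\langle A\nabla w,\nabla\zeta\rangle\le0$ for all test functions $\zeta\ge0$, and a \emph{supersolution} if $-w$ is a subsolution. For $w\ge0$ in $U_{4R}$, the De Giorgi--Moser estimates read
\begin{equation}\label{e.moser}
\sup_{U_R}w\le C\fint_{U_{2R}}w\quad\text{(subsolutions)},\qquad
\fint_{U_{2R}}w\le C\inf_{U_R}w\quad\text{(supersolutions)}.
\end{equation}
See \cite[Section 8.6]{GT} and \cite[Chapter 4]{HL}; the half-space case follows by even reflection.

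Now let $A$ be constant, and let $\|\nabla w\|_R\le CR^\mu$ for $R\geq1$, with $\mu<1$. We use two Liouville properties.
\begin{itemize}
\item[(L1)] If $\div(A\nabla w)=0$ in a half-space and the trace of $w$ is affine, then $w$ is affine there.
\item[(L2)] If $w$ solves $\PP(A\nabla w,-\infty,0)$ in $U$, then $w$ is affine.
\end{itemize}
The first follows by a linear change of variables and odd reflection. The second is classical in $\R^{n+1}$. In the half-space, the second tangential derivatives solve the same problem and have norm $\|\cdot\|_R\le CR^{\mu-1}$. They vanish by \eqref{e.moser}, and (L1) applies.

\subsection{Comparison and compactness}

\begin{lemma}\label{l.comparison}
Let $A(x)$ be as above, let $w_1$ solve $\PP(X_1)$, and put $w=w_1-w_2$.
\begin{itemize}
\item[(a)] If $w_2$ solves $\PP(X_2)$ and $X_1-X_2=A\nabla w+g$, then for $r<R$
\[
\int_{U_r}|\nabla w|^2\le\frac C{(R-r)^2}\int_{U_R}w^2+C\int_{U_R}|g|^2 .
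\]
\item[(b)] Suppose that $w_2\ge0$ on $\R^n$, that $\int\langle X_2,\nabla\zeta\rangle\ge0$ for all test functions $\zeta\ge0$, and that $X_1-X_2=A\nabla w$. Then $w^+$ is a subsolution.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be a smooth test function. For (a), test the two inequalities with $-\chi^2w$ and $\chi^2w$, add them, and use Young's inequality.

For (b), let $\zeta=\chi\min\{w^+,\delta\}$. On $\R^n$ we have $w_1-\zeta\ge\min\{w_1,w_2\}\ge0$, so $\int\langle X_1-X_2,\nabla\zeta\rangle\le0$. Dropping a nonnegative term gives $\int\min\{w^+,\delta\}\langle A\nabla w,\nabla\chi\rangle\le0$. Divide by $\delta$ and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{l.compact}
Let $w_k$ solve $\PP(G_k(x,\nabla w_k)+g_k,\phi_k,\tau_k)$ in $U_{R_k}$, with $R_k\to\infty$. Assume that $w_k$ is bounded in $H^1_\loc$, that $g_k\to0$ in $L^2_\loc$, and that all $\nabla w_k$ take values in a closed convex set $K$. Assume that on $K$ the maps $G_k(x,\cdot)$ are uniformly Lipschitz and uniformly strongly monotone, satisfy $|G_k(x,p)|\le C(1+|p|)$, and converge to $G(x,\cdot)$ for a.e.\ $x$.

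Then, along a subsequence, $w_k\to w$ strongly in $H^1_\loc$, and $\phi_k\to\phi$ locally uniformly, with $\phi$ affine or $-\infty$. Moreover $\div G(x,\nabla w)=0$ off $\R^n$, and one of the following holds:
\begin{itemize}
\item[(1)] $\tau_k\to+\infty$, $\phi$ is affine, and $w=\phi$ on $\R^n$;
\item[(2)] $\tau_k\to\tau\in\R$, and $w$ solves $\PP(G(x,\nabla w),\phi,\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $w_k\rightharpoonup w$ in $H^1_\loc$, so the functions and their traces converge in $L^2_\loc$. The fields $X_k=G_k(x,\nabla w_k)+g_k$ are bounded in $L^2_\loc$. Testing with a fixed $\zeta\ge0$ gives $\tau_k\ge-C$.

Since $\phi_k\le w_k$, the affine functions $\phi_k$ are locally bounded above. As $2\phi_k(x')=\phi_k(0)+\phi_k(2x')$, a subsequence converges locally uniformly to $-\infty$ or to an affine function.

Let $0\le\chi\le1$ be a smooth cutoff which is not identically zero on $\R^n$. If $\phi=-\infty$, choose a constant $M$ such that $\int_{\R^n}\chi(M+w_k)\ge1$ for all $k$. The test function $-\chi(M+w_k)$ is admissible for large $k$ and gives $\tau_k\le C$. If $\phi$ is affine, the test function $\chi(\phi_k-w_k)$ gives $\tau_k\int_{\R^n}\chi(w_k-\phi_k)\le C$. Hence, along a subsequence, either (1) holds or $\tau_k\to\tau\in\R$.

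Given $\varphi\in H^1_\loc$ with $\varphi\ge\phi$ on $\R^n$, put $\varphi_k=\varphi-\phi+\phi_k$ if $\phi$ is affine, and $\varphi_k=\max\{\varphi,\max_{\supp\chi}\phi_k\}$ otherwise. Then $\varphi_k\to\varphi$ in $H^1_\loc$, and $\zeta_k=\chi(\varphi_k-w_k)$ is admissible.

Take first $\varphi=w$. The term $\tau_k\int_{\R^n}\zeta_k$ is nonpositive in case (1), and tends to zero otherwise. Therefore
\[
\limsup_k\int\chi\langle X_k,\nabla w_k-\nabla w\rangle\le0 .
\]
By dominated convergence $G_k(x,\nabla w)\to G(x,\nabla w)$ in $L^2_\loc$. Strong monotonicity now gives $\nabla w_k\to\nabla w$, and so $X_k\to G(x,\nabla w)$, in $L^2_\loc$. The equation off $\R^n$ follows. To get (2), take $\varphi=w+\zeta$ and $\chi=1$ on $\supp\zeta$.
\end{proof}

\section{$C^{1,\alpha}$ Regularity}

This section is devoted to the local form of Theorem \ref{t.main} (i).

\begin{theorem}\label{t.alpha}
Let $u$ be a Lipschitz solution of \eqref{e.local}. Then $\nabla u$ is continuous up to $B_1'$ from each side, and the one-sided gradients agree on $\Gamma$. If $\alpha\le\sigma$, $\alpha<1$ and $\alpha<\gamma(D_pF(x,\nabla u(x)))$ for all $x\in\Gamma$, then $u\in C^{1,\alpha}_\loc(B_1^\pm\cup B_1')$.
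\end{theorem}

There are three steps. We classify the global solutions for constant coefficients. We then show that $u$ is close to $\cL$ at all small scales. Finally we turn this into a power decay.

\subsection{The model problem}\label{s.model}
Let $A$ be constant and positive definite. Let $T$ be the upper triangular matrix with positive diagonal such that $TA_sT^T=I$. It depends continuously on $A$, and it preserves $U$, $\R^n$ and $\cL$. The substitution $w\mapsto w\circ T^{-1}$ turns $\PP(A\nabla w)$ into $\PP((I+S)\nabla w)$ with $S$ skew. In the interior problem $\int\langle S\nabla w,\nabla\zeta\rangle=0$, and there \emph{we always take $S=0$}.

Put $b=S\nn\in\R^n$. The outer conormal derivative on the upper half-space is
\[
Nw=-\de_yw+b\cdot\nabla'w .
\]
For a unit vector $e\in\R^n$ and $j=0,1,\dots$, define
\begin{equation}\label{e.profiles}
\kappa=\kappa(b\cdot e)=\frac12+\frac1\pi\arctan(b\cdot e),\qquad z=x'\cdot e+i|y|,\qquad Y_j=\Re\big(i\,\mathrm e^{-i\pi\kappa}z^{j+\kappa}\big),
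\end{equation}
with $\arg z\in[0,\pi]$, and let $h_{b,e}=Y_1$. This function is harmonic off $\R^n$. Since $\cot\pi\kappa=-b\cdot e$, on $\R^n$ we have
\begin{equation}\label{e.h}
h_{b,e}=\sin(\pi\kappa)\,(x'\cdot e)_+^{1+\kappa},\qquad Nh_{b,e}=(1+\kappa)\,(-x'\cdot e)_+^\kappa .
\end{equation}
Thus the \emph{profiles}
\begin{equation}\label{e.H}
H=c\,h_{b,e}(\cdot-te)+d\,y,\qquad c>0,\quad t,d\in\R,
\end{equation}
solve $\PP((I+S)\nabla H)$. Here and below, \emph{$d=0$ in the boundary problem}. By \eqref{e.invariance},
\begin{equation}\label{e.min}
\gamma(A)=\gamma(I+S)=\min_{|e|=1}\kappa(b\cdot e).
\end{equation}
If $t<0$ then $H(0)>0$, and if $t\ge0$ then $\de_yH(0^\pm)=d\mp c(1+\kappa)t^\kappa$. Hence
\begin{equation}\label{e.centered}
H(0)=0\ \text{ and }\ \nabla H(0^\pm)=0\qquad\Longrightarrow\qquad t=d=0 .
\end{equation}

\subsection{Classification of global solutions}
For $b=0$ the next result is known; see \cite{An,RS}. For convex solutions, in nonlocal form, it is the classification theorem of \cite[Section 4]{FR}, which follows the scheme of \cite{CRS}. We need it for $H^1$ solutions not assumed to be convex, so we give a full proof along the same lines. Step 1 is a form of the semiconvexity estimate of \cite{Ca,AC}, and the barrier in Step 3 is an oblique version of one in \cite{ACS}.

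\begin{proposition}\label{p.liouville}
Let $w$ solve $\PP((I+S)\nabla w)$ in $U$, with $\|\nabla w\|_R\le CR^\mu$ for $R\ge1$ and some $\mu\in(0,1)$. Then $w\in\cL$, or $w$ is one of the profiles \eqref{e.H}.
\end{proposition}

\begin{proof}
In the interior problem the odd part of $w$ equals $d\,y$ by (L1), and the even part solves the boundary problem. So let $U=\{y>0\}$. By Poincar\'e's inequality, $\|w\|_R\le CR^{1+\mu}$ for $R\geq1$.

\smallskip
\textbf{Step 1: convexity.} Apply Lemma \ref{l.comparison} (a) to $w$ and $0$, and to $w$ and its tangential translates. Since $w$ is harmonic in $U$, we get
\begin{equation}\label{e.H2}
R\|\nabla w\|_R+R^2\|D^2w\|_R\le C\|w\|_{6R}.
\end{equation}
By Lemma \ref{l.comparison} (b), applied to difference quotients, $(\de_ew)^\pm$ are subsolutions for every $e\in\R^n$. By the same lemma, for $a\in\R^n$ the function
\[
\big(w-\tfrac12w(\cdot+a)-\tfrac12w(\cdot-a)\big)^+
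\]
is a subsolution. Its norm $\|\cdot\|_R$ is $O(R^{\mu-1})$ by \eqref{e.H2}, so it vanishes by \eqref{e.moser}. Therefore the trace of $w$ is convex.

The set $\Lambda=\{w(\cdot,0)=0\}$ is then closed and convex, and $Nw\in L^2_\loc(\R^n)$ vanishes outside $\Lambda$. If $\Lambda=\emptyset$, then $w$ is affine by (L2). So we may assume that $0\in\Lambda$ and $w\not\equiv0$.

\smallskip
\textbf{Step 2: monotonicity.} We claim that the convex cone $\mathcal C=\bigcap_{R>0}R^{-1}\Lambda$ has interior points. Fix $\mu'\in(\mu,1)$, and let $R_k$ maximize $R^{-1-\mu'}\|w\|_R$ over $[k,\infty)$. The functions $w_k=w(R_k\cdot)/\|w\|_{R_k}$ satisfy $\|w_k\|_R\le R^{1+\mu'}$ for $R\geq1$. By \eqref{e.H2}, a subsequence converges weakly in $H^2_\loc$ to a harmonic function $w_\infty$ with $\|w_\infty\|_1=1$. The traces are convex, so they converge locally uniformly, and $w_\infty\ge w_\infty(0)=0$ on $\R^n$. Also $Nw_\infty=0$ outside $\mathcal C$.

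If $\mathcal C$ had empty interior, it would be a null set, and $w_\infty$ would be affine by (L2). Its trace would then vanish, and $Nw_\infty=0$ would force $w_\infty=0$. This proves the claim.

Let $e\in-\mathcal C$. By convexity $\de_ew\ge0$ on $\R^n$. The subharmonic function $(\de_ew)^-$ has zero trace, and it is at most $CR^\mu$ in $U_R$ by \eqref{e.moser}. By the Phragm\'en--Lindel\"of principle, $\de_ew\ge0$ in $U$.

\smallskip
\textbf{Step 3: comparison of derivatives.} Let $V=\{\de_ew:e\in\R^n\}$. We claim that there is $c=c(n,S)>0$ such that, for all positive $v_1,v_2\in V$ and all $R>0$,
\begin{equation}\label{e.bh}
\frac{v_1}{v_1(R\nn)}\ge c\,\frac{v_2}{v_2(R\nn)}\qquad\text{in }U_{cR}.
\end{equation}
By scaling, let $R=1$ and $v_1(\nn)=v_2(\nn)=1$. Put $M=5+|b|$. The Poisson representation of positive harmonic functions gives $v_1\ge c_1y$ in $U_M$ and $\int_{U_{2M}}v_2\le C$. By \eqref{e.moser}, $v_2\le C_1$ in $U_M$.

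For $a\in\R^n$ with $|a|\le1$, set $m=n+|b|^2$ and
\[
\Xi=|x'+by-a|^2-my^2,\qquad Q=\{|x'+by-a|<1,\ 0<y<1\}.
\]
Then $\Delta\Xi=0$, while $N\Xi=0$ and $\Xi\ge0$ on $\R^n$. On $\de Q\cap U$ we have $\Xi\ge1-(m+1)y$.

Let $\eta=c_1/(m+1)$, and write $v_1-\eta C_1^{-1}v_2=\de_ew$. Then $\de_ew\ge c_1y-\eta$ in $U_M$. Hence, for small $t>0$,
\[
w_2:=w(\cdot+te)+t\eta\,\Xi\ \ge\ w\qquad\text{on }\de Q\cap U .
\]
By Lemma \ref{l.comparison} (b), $(w-w_2)^+$ is a subsolution. Testing with its restriction to $Q$ shows that it vanishes in $Q$. Letting $t\to0$, we obtain $\de_ew\ge-\eta\,\Xi\ge0$ on the axis $\{x'+by=a\}$ of $Q$. As $a$ varies, these axes cover $U_c$ for some $c>0$. This proves \eqref{e.bh}.

\smallskip
\textbf{Step 4: conclusion.} For large $R$, evaluate \eqref{e.bh} at $\nn$ with the indices exchanged, and insert the result in \eqref{e.bh}. Letting $R\to\infty$ gives
\[
v_1\ge c^2\,\frac{v_1(\nn)}{v_2(\nn)}\,v_2\qquad\text{in }U .
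\]
Let $t$ be the largest number with $v_1-tv_2\ge0$. If this function were not zero, it would be positive, and the last inequality applied to it would contradict the choice of $t$. So the positive elements of $V$ are proportional. By Step 2 they span $V$. Hence $w$ depends only on $(x'\cdot e,y)$ for some unit vector $e$.

Since $\mathcal C$ has interior points, $\Lambda$ is $\R^n$ or a half-space. In the first case $w$ is affine by (L1). In the second case we may assume, after a translation, that $\Lambda=\{x'\cdot e\le0\}$. Lemma \ref{l.2d} gives $w=a_0Y_0+a_1Y_1$. Since $w\in H^2_\loc$ we have $a_0=0$, and then $a_1>0$.
\end{proof}

\subsection{Flatness at small scales}
For $x_0\in B_1'$ we define the excess
\[
E(x_0,r)=\min_{\ell\in\cL}\Big(\fint_{U_r(x_0)}|\nabla u-\nabla\ell|^2\Big)^{1/2}.
\]
The components of the gradient of an optimal $\ell$ are averages of those of $\nabla u$, so $|\nabla\ell|\le2L$. In what follows $Z$ is an arbitrary compact subset of $B_1'$.

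\begin{lemma}\label{l.flat}
$\sup_{x_0\in Z}E(x_0,r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $x_k\to x_\infty$ in $Z$ and $r_k\to0$, and put $w_k=(u(x_k+r_k\cdot)-u(x_k))/r_k$. By \eqref{e.frozen}, Lemma \ref{l.compact} applies with $G_k=F(x_k,\cdot)$, $K=\overline{B_L}$, $\phi_k=-u(x_k)/r_k$ and $\tau_k=0$. The limit $w$ is Lipschitz on $U$ and solves $\PP(G(\nabla w),\phi,0)$, where $G=F(x_\infty,\cdot)$ and $\phi\in[-\infty,0]$ is constant. The convergence is strong, so it suffices to show that $w\in\cL$.

For $a\in\R^n$, the function $W=w(\cdot+a)-w$ is bounded. Moreover $G(\nabla w(\cdot+a))-G(\nabla w)=A(x)\nabla W$, with $A$ bounded and uniformly positive definite. If $\phi=-\infty$, then $W$ is a bounded solution, hence constant by \eqref{e.moser}.

If $\phi$ is finite, then $W^+$ is a subsolution by Lemma \ref{l.comparison}. Suppose that $M=\sup W>0$. Applying \eqref{e.moser} to $M-W^+$, we find that $\fint_{U_R}|W-M|\to0$ as $R\to\infty$. Any limit $w_\infty$ of $w(R\,\cdot)/R$ therefore satisfies $\de_aw_\infty=M$. This is impossible, since $w_\infty\ge0$ on $\R^n$. Hence $W\le0$ for every $a$, and so $W=0$ for every $a$.

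In both cases $w=q'\cdot x'+\varphi(y)$. The equation says that $G_{n+1}(q',\varphi')$ is constant on each side of $\R^n$. By ellipticity, so is $\varphi'$.
\end{proof}

\subsection{Decay of the excess}

\begin{proposition}\label{p.decay}
Let $\alpha\in(0,1)$ with $\alpha\le\sigma$. In each of the cases below there are $C,r_0>0$ such that
\begin{equation}\label{e.decay}
E(x_0,\rho)\le C(\rho/r)^\alpha\big(E(x_0,r)+r^\sigma\big)\qquad\text{for }x_0\in Z,\ 0<\rho\le r\le r_0 .
\end{equation}
\begin{itemize}
\item[(a)] $\alpha<\gamma(D_pF(x,p))$ for all $x\in Z$ and $|p|\le2L$.
\item[(b)] $\nabla u$ is continuous in $B_1^+\cup B_1'$, and $\alpha<\gamma(D_pF(x,\nabla u(x)))$ for all $x\in\Gamma$.
\item[(c)] Only pairs $(x_0,r)$ with $B_r'(x_0)\cap\Gamma=\emptyset$ are considered.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that \eqref{e.decay} fails with $C=k$, at points $x_k\to x_\infty$ and radii $\rho_k\le r_k\le1/k$. Let $s_k$ maximize $s^{-\alpha}E(x_k,s)$ over $[\rho_k,r_k]$, and put $\eps_k=E(x_k,s_k)$. Then
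\[
\eps_k>k(s_k/r_k)^\alpha\big(E(x_k,r_k)+r_k^\sigma\big).
\]
It follows that $\eps_k\ge ks_k^\sigma$ and $R_k:=r_k/s_k\to\infty$. By Lemma \ref{l.flat}, $\eps_k\to0$.

Let $\ell_k$ be optimal in $U_{s_k}(x_k)$, with the same mean as $u$ there, and set
\[
w_k(x)=\frac{(u-\ell_k)(x_k+s_kx)}{s_k\eps_k}.
\]
Then $\|\nabla w_k\|_1=1$, and $\nabla w_k$ is orthogonal to $\nabla\cL$ in $L^2(U_1)$. We have $E(x_k,Rs_k)\le R^\alpha\eps_k$ for $1\le R\le R_k$. Comparing the optimal functions at consecutive dyadic scales, we get $\|\nabla w_k\|_R\le CR^\alpha$ in the same range.

Let $q_k^\pm$ be the gradient of $\ell_k$ on $\{\pm y>0\}$; we may assume that $q_k^\pm\to q^\pm$. By \eqref{e.frozen}, $w_k$ solves $\PP(A_k\nabla w_k+g_k,\phi_k,\tau_k)$ in $U_{R_k}$, where $\phi_k$ is affine, $|g_k|\le C|x|^\sigma/k$, and
\[
A_k=\int_0^1D_pF(x_k,q_k^\pm+t\eps_k\nabla w_k)\,dt,\qquad
\tau_k=\frac{F_{n+1}(x_k,q_k^-)-F_{n+1}(x_k,q_k^+)}{\eps_k}.
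\]
In the boundary problem the term with $q_k^-$ is absent. The arguments of $D_pF$ lie in $\overline{B_{2L}}$, so the $A_k$ are uniformly elliptic. Since $\eps_k\to0$, a subsequence converges a.e.\ to $A^\pm=D_pF(x_\infty,q^\pm)$ on $\{\pm y>0\}$.

Lemma \ref{l.compact} yields a strong limit $w$ with $\|\nabla w\|_R\le CR^\alpha$ for $R\geq1$. By the normalization, $w\notin\cL$. We show that $w\in\cL$, which is a contradiction.

If the trace of $w$ is affine, then $w\in\cL$ by (L1). This covers alternative (1) of Lemma \ref{l.compact}. So let $\tau_k\to\tau\in\R$. In the interior problem $q_k^+-q_k^-$ is parallel to $\nn$, so ellipticity gives $|q_k^+-q_k^-|\le C\eps_k$. Thus in both problems there is a single constant matrix $A=A^+$. Subtracting from $w$ the function $\phi$, if finite, and a suitable multiple of $|y|$, we reduce to $\tau=0$ and $\phi\in\{0,-\infty\}$. If $\phi=-\infty$, then $w\in\cL$ by (L2).

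Suppose that $B'_{r_k}(x_k)\cap\Gamma=\emptyset$ for large $k$. This happens in case (c), and in case (b) if $x_\infty\notin\Gamma$. Along a subsequence, either $u=0$ on all these balls, and the trace of $w$ is affine, or $u>0$ on all of them, and we may take $\phi_k=-\infty$. Both situations have been settled.

In the remaining cases $\phi=0$ and $\alpha<\gamma(A)$; note that $q^+=\nabla u(x_\infty)$ in case (b). By \eqref{e.min}, the gradient of every profile grows faster than $R^\alpha$. Proposition \ref{p.liouville} gives $w\in\cL$.
\end{proof}

The estimate \eqref{e.decay} also holds, for every $\alpha\le\sigma$ with $\alpha<1$, on balls $B_r(x_0)\subset B_1^\pm$, if the excess is taken with respect to affine functions. This is the interior Schauder estimate. It is also what the last two proofs give when $U=\R^{n+1}$ and there is no obstacle. It provides the regularity away from $\Sigma$ in Theorem \ref{t.main}.

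\subsection{Proof of Theorem \ref{t.alpha}}
Suppose that \eqref{e.decay} holds for all centers in a neighborhood of $Z$ in $B_1'$. Let $x=(x',y)$ with $y>0$. If $\rho\ge y$, then $B_\rho(x)\cap B_1^+\subset B_{2\rho}^+((x',0))$, and we use \eqref{e.decay} at $(x',0)$. If $\rho<y$, we first use the interior estimate between the radii $\rho$ and $y$. The lower side is symmetric. Campanato's characterization of H\"older spaces gives
\begin{equation}\label{e.holder}
r^\alpha|\nabla u|_{\alpha;B^\pm_{r/8}(x_0)}\le C\big(E(x_0,r)+r^\sigma\big)\qquad\text{for $x_0\in Z$ and small $r$}.
\end{equation}
By Proposition \ref{p.decay} (a), this holds for some exponent $\alpha_0\in(0,\sigma)$. In particular $\nabla u$ is continuous up to $B_1'$ from each side.

At the points of $B_1'$ where $u>0$, \eqref{e.local} implies
\begin{equation}\label{e.flux}
F_{n+1}(x,\nabla u(x))=0\quad\text{(boundary problem)},\qquad \nabla u(x^+)=\nabla u(x^-)\quad\text{(interior problem)}.
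\end{equation}
For the second identity, note that $F_{n+1}(x,\nabla u)$ does not jump, and that $F_{n+1}$ is strictly increasing in $p_{n+1}$. By continuity, \eqref{e.flux} holds on $\Gamma$ too. Finally, Proposition \ref{p.decay} (b) gives \eqref{e.holder} for every $\alpha$ as in the statement.\qed

\section{Optimal Regularity}

We now assume (D). By Section \ref{s.local}, parts (ii) and (iii) of Theorem \ref{t.main} follow from the next statement.

\begin{theorem}\label{t.optimal}
Let $u$ be a Lipschitz solution of \eqref{e.local}, and assume {\rm(D)}. If $0<\alpha<\sigma$ and $\alpha\le\gamma(D_pF(x,\nabla u(x)))$ for all $x\in\Gamma$, then $u\in C^{1,\alpha}_\loc(B_1^\pm\cup B_1')$. Moreover, the regular points form a relatively open subset of $\Gamma$, which is a $C^1$ hypersurface of $B_1'$.
\end{theorem}

We show that a solution which is close to a profile at one scale stays close to it at all smaller scales, and decays no more slowly than the slowest profile. We then show that slow decay forces closeness to a profile at some scale.

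\subsection{Normalization at free boundary points}
Let $x_0\in\Gamma\cap Z$ and $p_0=\nabla u(x_0)$. Since $u\ge0=u(x_0)$ on $B_1'$, the vector $p_0$ is parallel to $\nn$. Let $T_{x_0}$ and $S_{x_0}$ be associated with $D_pF(x_0,p_0)$ as in Section \ref{s.model}, and set
\[
v^{x_0}(x)=u(x_0+T_{x_0}^{-1}x)-\langle p_0,T_{x_0}^{-1}x\rangle .
\]
By \eqref{e.flux}, the constant field $F(x_0,p_0)$ contributes nothing to \eqref{e.frozen}. We expand $F(x_0,\cdot)$ at $p_0$, and use (D) together with $|\nabla u-p_0|\le C|x-x_0|^{\alpha_0}$. We find that $v=v^{x_0}$ solves $\PP((I+S_{x_0})\nabla v+g)$ in $U_{r_1}$, with
\begin{equation}\label{e.g}
|g(x)|\le C\omega(C|x|^{\alpha_0})\,|\nabla v(x)|+C|x|^\sigma .
\end{equation}
The constants $r_1$ and $C$ do not depend on $x_0\in\Gamma\cap Z$. Note that $r\mapsto\omega(Cr^{\alpha_0})$ is again a Dini modulus.

We call $v$ \emph{$(S,\eta)$-normalized} if it solves $\PP((I+S)\nabla v+g)$ in $U_1$ and the following hold.
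\begin{itemize}
\item[(N1)] $|g(x)|\le\varpi(|x|)|\nabla v(x)|+\eta|x|^\sigma$, with $\varpi$ nondecreasing and $\varpi(1)+\int_0^1\varpi(r)\frac{dr}r\le\eta$.
\item[(N2)] $v(0)=0$, $\nabla v(0^\pm)=0$, and $r^{\alpha_0}|\nabla v|_{\alpha_0;B^\pm_{\varrho r}}\le C_0([v]_r+\eta r^\sigma)$ for $r\le1$.
\end{itemize}
By \eqref{e.holder} and \eqref{e.g}, we can fix $\varrho\in(0,1)$ and $C_0$ so that, for every $\eta>0$,
\begin{equation}\label{e.normalized}
\frac{v^{x_0}(s\,\cdot)}{s\lambda}\ \text{ is $(S_{x_0},\eta)$-normalized whenever $s$ and $s^\sigma/\lambda$ are small enough,}
\end{equation}
uniformly in $x_0\in\Gamma\cap Z$.

\subsection{Improvement of the approximation}
Fix a skew matrix $S_0$ and a unit vector $e_0\in\R^n$. Write $b_0=S_0\nn$, $\kappa_0=\kappa(b_0\cdot e_0)$ and $h_0=h_{b_0,e_0}$.

\begin{lemma}\label{l.step}
Let $\mu\in(\kappa_0,1)$. For every small $\theta>0$ there are $\delta\in(0,1)$ and $C_*$ with the following property. Let $v$ solve $\PP((I+S)\nabla v+g)$ in $U_1$, let $H=h_{b,e}(\cdot-te)+dy$, and suppose that
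\[
|S-S_0|+|e-e_0|+|t|\le\delta,\qquad\|v-H\|_1\le\eps,\qquad\|g\|_1\le\delta\eps,\qquad 0<\eps\le\delta .
\]
Then there is a profile $H'=c'h_{b,e'}(\cdot-t'e')+d'y$ such that
\[
[v-H']_\theta\le\theta^\mu\eps,\qquad|c'-1|+|e'-e|+|t'-t|+|d'-d|\le C_*\eps .
\]
\end{lemma}

\begin{proof}
Consider any sequence of data satisfying the hypotheses with $\delta=\delta_k\to0$. It suffices to prove the conclusion along a subsequence, with $\theta$ and $C_*$ independent of the sequence.

Let $w_k=(v_k-H_k)/\eps_k$. By Lemma \ref{l.comparison} (a), a subsequence converges weakly in $H^1(U_r)$, for all $r<1$, to some $w$ with $\|w\|_1\le1$. By \eqref{e.h},
\[
\int\langle(I+S_k)\nabla H_k,\nabla\zeta\rangle=\int_{\R^n}m_k\zeta,\qquad m_k=a_k\,(t_k-x'\cdot e_k)_+^{\kappa(b_k\cdot e_k)},
\]
with constants $a_k\ge1$. Thus, whenever $v_k+\eps_k\zeta\ge0$ on $B_1'$,
\begin{equation}\label{e.wk}
\int\big\langle(I+S_k)\nabla w_k+\eps_k^{-1}g_k,\nabla\zeta\big\rangle+\eps_k^{-1}\int_{\R^n}m_k\zeta\ge0 .
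\end{equation}
Let $0\le\chi\le1$ be a smooth cutoff in $B_1$. The choice $\zeta=-\chi w_k$ gives $\int_{\R^n}\chi m_kw_k\le C\eps_k$. Since $w_k\ge0$ where $m_k>0$, we conclude that $w=0$ on $\Pi\cap B_1$, where $\Pi=\{y=0,\ x'\cdot e_0\le0\}$.

Next let $\supp\chi$ be disjoint from $\Pi$. Then $H_k$ is bounded below by a positive constant on $\R^n\cap\supp\chi$. Hence, for bounded $\varphi\in H^1$ and large $k$, the function $\zeta=\chi(\varphi-w_k)$ is admissible, and the last term of \eqref{e.wk} vanishes. By the lower semicontinuity of $\int\chi|\nabla w_k|^2$,
\[
\int\big\langle(I+S_0)\nabla w,\nabla(\chi(\varphi-w))\big\rangle\ge0 .
\]
By density this holds for all $\varphi\in H^1$. So $w$ solves in $U_1$ the mixed problem of Appendix \ref{a.mixed} for $(S_0,e_0)$.

Fix $\bar\mu\in(\mu,1)$. By Lemma \ref{l.lindecay}, the projection $P$ of $w$ on $\cT$ in $L^2(U_{2\theta})$ satisfies $\|w-P\|_{2\theta}\le C\theta^{1+\bar\mu}$. By the definition of $\cT$, $P$ is the derivative of \eqref{e.H} along a vector in the parameters $(c,e,t,d)$, whose length is bounded in terms of $\theta$. This determines $C_*$.

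Move the parameters of $H_k$ by $\eps_k$ times this vector, normalize the new $e$, and call the resulting profile $H_k'$. The derivatives of \eqref{e.H} in $(c,e,t,d)$ are jointly continuous in $(x,b,c,e,t)$ and independent of $d$. Therefore $(H_k'-H_k)/\eps_k\to P$ uniformly in $U_1$. Lemma \ref{l.comparison} (a), applied to $v_k$ and $H_k'$, gives
\[
\limsup_k\eps_k^{-1}[v_k-H_k']_\theta\le C\theta^{-1}\|w-P\|_{2\theta}\le C\theta^{\bar\mu}.
\]
Here $C$ depends only on $n,S_0,e_0,\bar\mu$. The right-hand side is less than $\theta^\mu$ for small $\theta$.
\end{proof}

\begin{proposition}\label{p.iteration}
Let $\kappa_0<\kappa'<\sigma$. There are $\theta\in(0,1)$ and $C$ such that for every $\beta\in(0,1)$ there is $\eta\in(0,\beta)$ with the following property. If $v$ is $(S,\eta)$-normalized and $|S-S_0|+[v-h_0]_1\le\eta$, then there are numbers
\begin{equation}\label{e.lambda}
\tfrac12\theta^{j\kappa'}\le\lambda_j\le2\,\theta^{j\gamma(I+S)},\qquad j\ge0,
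\end{equation}
such that $v_j=v(\theta^j\cdot)/(\theta^j\lambda_j)$ and $g_j=g(\theta^j\cdot)/\lambda_j$ satisfy
\[
[v_j-h_0]_1\le\beta,\qquad|\nabla v_j|_{\alpha_0;B_\varrho^\pm}\le C,\qquad|g_j|\le C\eta\ \text{ in }U_\varrho .
\]
\end{proposition}

\begin{proof}
Fix $\mu\in(\kappa',\sigma)$, and take $\theta,\delta,C_*$ from Lemma \ref{l.step} with $\theta^{\mu-\kappa'}\le1/4$. Let $M\ge2$ be an upper bound for $1+[H]_1$ over all $H=h_{b,e}(\cdot-te)+dy$ with $|S-S_0|\le1$ and $|t|+|d|\le4/\theta$. Define
\[
a_j=\frac M\delta\big(\varpi(\theta^j)+\eta\theta^{j(\sigma-\kappa')}\big),\qquad\eps_0=a_0+[v-h_{b,e_0}]_1,\qquad\eps_{j+1}=\frac{\eps_j}2+a_{j+1}.
\]
By (N1), $\sum_j\eps_j\to0$ as $\eta\to0$, uniformly in $v$. This is where the Dini condition is used.

Fix a small $\beta'\le\delta/3$. Starting from $\lambda_0=1$, $e_0$ and $t_0=d_0=0$, we construct $\lambda_j$ and $H_j=h_{b,e_j}(\cdot-t_je_j)+d_jy$ such that
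\begin{gather}
[v_j-H_j]_1\le\eps_j,\qquad|t_j|+|d_j|\le\beta',\label{e.ind1}\\
\lambda_j=c_j\,\theta^{\kappa(b\cdot e_j)}\lambda_{j-1},\qquad|c_j-1|+|e_j-e_{j-1}|\le C_*\eps_{j-1}\qquad(j\ge1).\label{e.ind2}
\end{gather}
If $\eta$ is small, \eqref{e.ind2} up to the index $j$ implies
\[
|e_j-e_0|\le\beta',\qquad\kappa(b\cdot e_j)\le\kappa',\qquad c_j\ge\tfrac12,\qquad\tfrac12\le c_1\cdots c_j\le2 .
\]
Together with \eqref{e.min}, this gives \eqref{e.lambda} for that index. Then (N1) and (N2) yield
\begin{equation}\label{e.gj}
|g_j|\le\varpi(\theta^j)|\nabla v_j|+2\eta\theta^{j(\sigma-\kappa')}\ \text{ in }U_1,\qquad|\nabla v_j|_{\alpha_0;B^\pm_\varrho}\le C_0([v_j]_1+2).
\end{equation}

Assume \eqref{e.ind1} and \eqref{e.ind2} up to $j$. Then $[v_j]_1\le M$, so $\|g_j\|_1\le\delta a_j\le\delta\eps_j$. Lemma \ref{l.step}, applied to $v_j$ and $H_j$, provides $c',e',t',d'$. With $\kappa=\kappa(b\cdot e')$, set
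\[
c_{j+1}=c',\qquad e_{j+1}=e',\qquad t_{j+1}=\frac{t'}\theta,\qquad d_{j+1}=\frac{d'}{c'\theta^\kappa},\qquad\lambda_{j+1}=c'\theta^\kappa\lambda_j .
\]
Then \eqref{e.ind2} holds for $j+1$, and by homogeneity
\[
[v_{j+1}-H_{j+1}]_1=\frac{[v_j-H']_\theta}{c'\theta^\kappa}\le2\theta^{\mu-\kappa'}\eps_j\le\eps_{j+1}.
\]

It remains to show that $|t_{j+1}|+|d_{j+1}|\le\beta'$. For small $\eta$ this sum is at most $4/\theta$. Hence $[v_{j+1}]_1\le M$, and \eqref{e.gj} bounds $v_{j+1}$ in $C^{1,\alpha_0}(B_\varrho^\pm)$ independently of $j$ and $\eta$. Suppose that the desired inequality fails, for some $v$ and $j$, along a sequence $\eta\to0$. By the Arzel\`a--Ascoli theorem, a subsequence of the corresponding functions $v_{j+1}$ converges in $C^1(\overline{B_\varrho^\pm})$ to a profile with $|t|+|d|\ge\beta'$. This profile vanishes at $0$ together with its one-sided gradients, contrary to \eqref{e.centered}.

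The induction is thus complete for small $\eta$. If $\beta'$ and then $\eta$ are small enough, \eqref{e.ind1} gives $[v_j-h_0]_1\le\beta$. The other two bounds follow from \eqref{e.gj}.
\end{proof}

\subsection{Blowups at scales of slow decay}

\begin{lemma}\label{l.blowup}
Let $0<\mu<\sigma$, $x_k\in\Gamma\cap Z$ and $s_k\to0$, and put $m_k=[v^{x_k}]_{s_k}$. Assume that
\[
m_k\ge s_k^\mu,\qquad[v^{x_k}]_{Rs_k}\le R^\mu m_k\quad\text{for }1\le R\le r_1/s_k .
\]
Then there are $S_0$ and $e_0$ with $\kappa_0\le\mu$, and $c>0$, such that along a subsequence
\[
S_{x_k}\to S_0,\qquad V_k:=\frac{v^{x_k}(s_k\cdot)}{c\,s_km_k}\to h_0\quad\text{in }H^1_\loc .
\]
For every $\eta>0$, $V_k$ is $(S_{x_k},\eta)$-normalized when $k$ is large.
\end{lemma}

\begin{proof}
Since $s_k^\sigma/m_k\to0$, the last assertion follows from \eqref{e.normalized}, for any fixed $c$. Take $c=1$ for the moment. By \eqref{e.g} and Lemma \ref{l.compact}, a subsequence of $V_k$ converges strongly to a solution $V$ of $\PP((I+S_0)\nabla V)$, with $[V]_1=1$ and $[V]_R\le R^\mu$ for $R\geq1$. By (N2), $V(0)=0$ and $\nabla V(0^\pm)=0$. In particular $V\notin\cL$. Proposition \ref{p.liouville} and \eqref{e.centered} give $V=c\,h_{b_0,e_0}$ for some $c>0$ and $e_0$. The growth bound gives $\kappa_0\le\mu$.
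\end{proof}

\subsection{Proof of Theorem \ref{t.optimal}}
\textbf{Step 1: growth at the free boundary.} We claim that
\begin{equation}\label{e.growth}
[v^{x_0}]_r\le Cr^\alpha\qquad\text{for all }x_0\in\Gamma\cap Z,\ r\le r_1 .
\end{equation}
Otherwise there are $x_k$ and $\rho_k$ with $\rho_k^{-\alpha}[v^{x_k}]_{\rho_k}=K_k^2\to\infty$. Since $u$ is Lipschitz, $[v^{x_k}]_s\le C$ for all $s\le r_1$. So for large $k$ there is a largest $s_k\le r_1$ with $s_k^{-\alpha}[v^{x_k}]_{s_k}=K_k$, and $\rho_k<s_k\to0$.

Lemma \ref{l.blowup} applies with $\mu=\alpha$. For large $k$, Proposition \ref{p.iteration} then applies to $V_k$, with $\beta=1/2$ and any $\kappa'\in(\alpha,\sigma)$. Since $\gamma(I+S_{x_k})\ge\alpha$, we obtain $[V_k]_{\theta^j}\le C\lambda_j\le C\theta^{j\alpha}$. Hence $[V_k]_\rho\le C\rho^\alpha$ for all $\rho\le1$, with $C$ independent of $k$. For $\rho=\rho_k/s_k$ this reads $K_k^2\le CK_k$, a contradiction.

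\smallskip
\textbf{Step 2: regularity of the solution.} By \eqref{e.growth}, $E(x_1,r)\le Cr^\alpha$ locally uniformly in $x_1\in\Gamma$. Fix a small $r_2$, let $x_0\in Z$, and put $r_*=\min\{\dist(x_0,\Gamma),r_2\}$. If $r_*\le r<r_2$ and $x_1\in\Gamma$ is a point nearest to $x_0$, then $E(x_0,r)\le CE(x_1,2r)\le Cr^\alpha$. The same bound is trivial for $r=r_2$. For $r<r_*$ it follows from Proposition \ref{p.decay} (c), applied between the radii $r$ and $r_*$.

Thus $E(x_0,r)\le Cr^\alpha$ for all $x_0\in Z$ and $r\le r_2$. As in the proof of \eqref{e.holder}, this gives $u\in C^{1,\alpha}_\loc(B_1^\pm\cup B_1')$.

\smallskip
\textbf{Step 3: regular points.} Let $x_0$ satisfy \eqref{e.regular}, and let $Z$ be a neighborhood of $x_0$ in $B_1'$. By \eqref{e.holder}, $r^{-\mu}[v^{x_0}]_r$ is unbounded. Let $s_k$ maximize it over $[1/k,r_1]$. Lemma \ref{l.blowup} applies with $x_k=x_0$, and yields $e_0$, $h_0$ and $c$. Fix $\kappa'\in(\mu,\sigma)$. Given $\beta$, let $\theta$ and $\eta$ be as in Proposition \ref{p.iteration}.

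Fix $k$ large. The function $v^x(s_k\cdot)/(cs_km_k)\in H^1(U_1)$ and the matrix $S_x$ depend continuously on $x\in\Gamma$. By \eqref{e.normalized}, they satisfy the hypotheses of Proposition \ref{p.iteration} for all $x\in\Gamma$ near $x_0$. For small $\beta$, the lower bound in \eqref{e.lambda} shows that all such $x$ are regular. So the regular set is relatively open.

Let $\eps>0$. By interpolation, the rescalings $v_j$ at all these points are as close as we wish to $h_0$ in $C^1(\overline{B_\varrho^\pm})$, if $\beta$ is small. By \eqref{e.h}, they are then positive on $B_\varrho'\cap\{x'\cdot e_0\ge\eps\theta\varrho\}$. They also vanish on $B_\varrho'\cap\{x'\cdot e_0\le-\eps\theta\varrho\}$. Indeed, at a point where $v_j>0$, \eqref{e.flux} gives $|Nv_j|\le C\eta$ in the boundary problem, and the continuity of $\de_yv_j$ in the interior problem. On that set, both are incompatible with \eqref{e.h}.

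Using all $j\ge0$, we find that for $x\in\Gamma$ near $x_0$, and for $\xi\in\R^n$ in a ball independent of $x$,
\[
u(x+\xi)>0\ \text{ if }\ T_x\xi\cdot e_0>\eps|T_x\xi|,\qquad u(x+\xi)=0\ \text{ if }\ T_x\xi\cdot e_0<-\eps|T_x\xi| .
\]
Recall that $T_x\to T_{x_0}$ as $x\to x_0$. Hence, in a neighborhood of $x_0$ depending on $\eps$, the set $\Gamma$ is a graph over $\{\xi\in\R^n:T_{x_0}\xi\cdot e_0=0\}$ with Lipschitz constant $C\eps$. This holds for every $\eps$ and at every regular point. So the regular set is a $C^1$ hypersurface of $B_1'$.\qed

\appendix

\section{The mixed boundary value problem}\label{a.mixed}

Fix $S$ and $e$. Let $b,\kappa,z,Y_j$ be as in Section \ref{s.model}, and put $s=x'\cdot e$ and $\Pi=\{y=0,\ s\le0\}$. We say that $w$, locally in $H^1$, \emph{solves the mixed problem} if $w=0$ on $\Pi$ and
\[
\int_U\langle(I+S)\nabla w,\nabla\zeta\rangle=0
\]
for all test functions that vanish on $\Pi$. By density, it is enough to check this for $\zeta$ supported away from $\Pi$. Solutions satisfy the Caccioppoli inequality. By difference quotients, their derivatives in the directions of the edge $\{s=y=0\}$ are solutions too.

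\begin{lemma}\label{l.2d}
Let $w=w(s,y)$ solve the mixed problem in $U=\{y>0\}$, with $\|w\|_R\le CR^m$ for $R\ge1$. Then $w$ is a linear combination of the $Y_j$ with $j+\kappa\le m$.
\end{lemma}

\begin{proof}
The function $f=\de_sw-i\de_yw$ is holomorphic in $z$, and smooth up to the real axis away from $0$. It is purely imaginary on the negative half-axis, and a real multiple of $1-i\,b\cdot e$ on the positive one. The same is true of $f_0=i\mathrm e^{-i\pi\kappa}z^{\kappa-1}$. Hence $f/f_0$ is real on $\R\setminus\{0\}$, and it extends holomorphically to $\mathbb C\setminus\{0\}$ by reflection. It is square integrable near $0$, so the singularity is removable. It has polynomial growth, so it is a polynomial with real coefficients. Integrating, we find that $w$ is a finite combination of the $Y_j$. The growth bound restricts $j$.
\end{proof}

Let $\cT$ be the space of first derivatives of the profiles \eqref{e.H} with respect to $(c,e,t,d)$ at $(1,e,0,0)$, with $b$ fixed. It is spanned by $Y_0$, by $Y_1$, by $y$ (in the interior problem only), and by
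\[
P_\xi=(1+\kappa)(x'\cdot\xi)\,Y_0+\frac{b\cdot\xi}{\pi(1+(b\cdot e)^2)}\,\Re\big(i\mathrm e^{-i\pi\kappa}z^{1+\kappa}(\log z-i\pi)\big),\qquad\xi\in\R^n,\ \xi\perp e .
\]
These functions belong to $H^1_\loc$. They solve the mixed problem, as one sees by differentiating the equation and the boundary conditions of the profiles away from the edge. The dilation $P\mapsto P(R\,\cdot)$ maps $\cT$ to itself, with norm at most $CR^{1+\kappa}(1+\log R)$ for $R\geq1$. So for every $\mu'>\kappa$,
\begin{equation}\label{e.T}
\|P\|_{Rr}\le CR^{1+\mu'}\|P\|_r\qquad\text{for }P\in\cT,\ R\ge1,\ r>0 .
\end{equation}

\begin{lemma}\label{l.linliouville}
Let $\mu\in(\kappa,1)$. If $w$ solves the mixed problem in $U$ and $\|w\|_R\le CR^{1+\mu}$ for $R\ge1$, then $w\in\cT$.
\end{lemma}

\begin{proof}
In the interior problem the odd part of $w$ is $d\,y$ by (L1), so we may assume that $U=\{y>0\}$. By the Caccioppoli inequality, the derivatives of order $k$ along the edge have norm $\|\cdot\|_R\le CR^{1+\mu-k}$. They therefore vanish for large $k$. If those of order $k+1$ vanish, then those of order $k$ depend only on $(s,y)$. By Lemma \ref{l.2d} they vanish if $k\ge2$, and they are multiples of $Y_0$ if $k=1$. Hence $w-P_\xi$ depends only on $(s,y)$ for a suitable $\xi$. By Lemma \ref{l.2d} again, it is a combination of $Y_0$ and $Y_1$.
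\end{proof}

\begin{lemma}\label{l.lindecay}
Let $\mu\in(\kappa,1)$. There is $C=C(n,S,e,\mu)$ such that every solution of the mixed problem in $U_1$ satisfies
\[
\min_{P\in\cT}\|w-P\|_r\le Cr^{1+\mu}\|w\|_1\qquad\text{for }0<r\le1 .
\]
\end{lemma}

\begin{proof}
Suppose that this fails with $C=k$, for $w_k$ and $r=\rho_k$. Let $E_k(r)$ be the left-hand side for $w_k$, and let $r_k$ maximize $r^{-1-\mu}E_k(r)$ over $[\rho_k,1]$. Then $r_k\to0$. Let $P_k$ be optimal at radius $r_k$, and put $W_k=(w_k-P_k)(r_k\cdot)/E_k(r_k)$. Then $\|W_k\|_1=1$ and $W_k\perp\cT$ in $L^2(U_1)$.

For $1\le2^j\le1/r_k$ there is $Q_j\in\cT$ with $\|W_k-Q_j\|_{2^j}\le2^{j(1+\mu)}$, and we can take $Q_0=0$. By \eqref{e.T} with $\mu'\in(\kappa,\mu)$,
\[
\|Q_j\|_{2^j}\le C\sum_{i<j}2^{(j-i)(1+\mu')}\|Q_{i+1}-Q_i\|_{2^i}\le C\,2^{j(1+\mu)} .
\]
Thus $\|W_k\|_R\le CR^{1+\mu}$ for $1\le R\le1/(2r_k)$. By the Caccioppoli inequality, a subsequence converges weakly in $H^1_\loc$ and strongly in $L^2_\loc$ to a global solution. This solution is nonzero and orthogonal to $\cT$, which contradicts Lemma \ref{l.linliouville}.
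\end{proof}

\section{Proof of Proposition \ref{p.sharp}}

For (a), take $u=h_{b,e}\circ T$, with $T$ and $b$ as in Section \ref{s.model} and $e$ attaining the minimum in \eqref{e.min}.

For (b) it suffices to treat $n=1$. In higher dimension we let $u$ be independent of the other variables, and let $F$ be the identity in the corresponding components. We may assume that $\omega$ is constant on $[1,\infty)$.

Fix $0\le\chi\in C_c^\infty(1/2,1)$ with integral one, and a small $\delta>0$. Set
\[
\eps(t)=\delta\int\omega(t\tau)\chi(\tau)\,d\tau,\qquad\Theta(t)=\exp\int_t^1\frac{\eps(\tau)}\tau\,d\tau .
\]
Then $\eps\ge\delta\omega/2$ and $\eps+t|\eps'|+t^2|\eps''|\le C\delta\omega$. In particular $\Theta(t)\to\infty$ as $t\to0$, and $t\mapsto t\Theta(t)$ is an increasing diffeomorphism of $(0,\infty)$ fixing $1$.

Write $z=s+iy$, let $\xi=\sqrt z$ be the principal root, and define
\[
W=u+iv=\tfrac23\,\Theta(|\xi|)\,\xi^3,\qquad q=\Theta(|\xi|)\,\bar\xi .
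\]
With $\eps=\eps(|\xi|)$, differentiation gives $\overline{W_z}=(1-\frac\eps6)q$ and $W_{\bar z}=-\frac\eps6q(\bar q/q)^3$. Identifying $\R^2$ with $\mathbb C$, we obtain
\[
\nabla u=\overline{W_z}+W_{\bar z}=q+R_+(q),\qquad(\de_yv,-\de_sv)=\overline{W_z}-W_{\bar z}=q+R_-(q),
\]
where $R_\pm(0)=0$ and, for all $q\in\mathbb C\setminus\{0\}$,
\[
R_\pm(q)=-\frac{\eps(t)}6\,q\,\big(1\pm(\bar q/q)^3\big),\qquad t\Theta(t)=|q| .
\]
We have $\omega(t)\le\omega(|q|)$, so $|D^jR_\pm(q)|\le C\delta\,\omega(|q|)\,|q|^{1-j}$ for $j=0,1,2$. Since $\omega$ is concave, it follows that $R_\pm\in C^1(\R^2)$, with
\[
DR_\pm(0)=0,\qquad|DR_\pm|\le C\delta,\qquad|DR_\pm(q)-DR_\pm(q')|\le C\delta\,\omega(|q-q'|).
\]
For small $\delta$, the field $F=(\mathrm{id}+R_-)\circ(\mathrm{id}+R_+)^{-1}$ is therefore well defined and has the stated properties.

The function $u=\frac23\Theta(|z|^{1/2})\Re z^{3/2}$ is Lipschitz in $B_1$. It is positive on the positive half-axis and zero on the negative one. The field $F(\nabla u)=(\de_yv,-\de_sv)$ is continuous up to $\{y=0\}$ from each side, and it is divergence free off the negative half-axis.

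On the positive half-axis $v=0$, so $F_2(\nabla u)=0$ there. On the negative half-axis $v(s,0^\pm)=\mp\frac23\Theta(|s|^{1/2})|s|^{3/2}$, so $F_2(\nabla u)$ is negative from above and positive from below. Hence $u$ solves $\PP(F(\nabla u))$ both in $B_1$ and in $B_1^+$.

The free boundary is $\{0\}$, with $\nabla u(0)=0$ and $DF(0)=I$. So $\gamma_u=1/2$. But $s^{-3/2}u(s,0)=\frac23\Theta(\sqrt s)\to\infty$ as $s\downarrow0$, and $u$ is not $C^{1,1/2}$ near $0$.\qed

\end{document}
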